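\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conj}{Conjecture}
\newtheorem{question}[conj]{Question}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}
\newcommand{\F}{\mathbb{F}}

\title{Power savings for hitting sets in graphs with no induced $K_{s,t}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $h(G)$ be the least number of vertices meeting all maximum independent sets of an $n$-vertex graph $G$. Cheng and Xu proved that $h(G)=o(n)$ if $G$ has no induced $K_{s,t}$ and $\alpha(G)=\Omega(n)$. We improve this to $h(G)=O(n/\alpha(G)^{1/s^2})$, with no assumption on $\alpha(G)$. For induced $C_4$-free graphs with $\alpha(G)=\Omega(n)$ we prove $h(G)=O(\sqrt n\log n)$, and we show that the exponent $1/2$ is best possible. This suggests that the right exponent in general is the K\H{o}v\'ari--S\'os--Tur\'an exponent $1-1/s$. We disprove this for every $s\ge2$ and all large $t$.
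\end{abstract}

\section{Introduction}
An \emph{independent set} of a graph $G$ is a set of pairwise non-adjacent vertices, and $\alpha(G)$ denotes the largest size of such a set. We call $T\subseteq V(G)$ a \emph{hitting set} if it meets every independent set of size $\alpha(G)$, and we write $h(G)$ for the minimum size of a hitting set. Interest in this parameter stems from a conjecture of Bollob\'as, Erd\H{o}s and Tuza (see~\cite{Erdos}).

\begin{conj}[\cite{Erdos}]\label{conj:BET}
Every $n$-vertex graph $G$ with $\alpha(G)=\Omega(n)$ has $h(G)=o(n)$.
\end{conj}

A lemma of Hajnal~\cite{Hajnal} gives $h(G)=1$ when $\alpha(G)>n/2$. Alon~\cite{Alon} proved the conjecture for regular graphs with $\alpha(G)\ge(1/4+\varepsilon)n$. Cheng, Huang, Rong and Xu~\cite{CHRX} proved it for even-hole-free graphs and for disk graphs, with the bound $O(n/\log n)$. Bounds in terms of the clique number appear in~\cite{ALXZ,HLS}. Very recently, Xu~\cite{Xu} disproved Conjecture~\ref{conj:BET} by modifying a construction that he credits to Shangguan, Gao and AI tools. Some restriction on $G$ is therefore necessary. Cheng and Xu~\cite{CX} had shown that excluding one induced complete bipartite graph suffices.

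\begin{theorem}[\cite{CX}]\label{thm:CX}
Fix $t\ge s\ge1$. Every $n$-vertex graph $G$ with no induced $K_{s,t}$ and with $\alpha(G)=\Omega(n)$ has $h(G)=o(n)$.
\end{theorem}

To our knowledge, no bound of the form $n^{1-\varepsilon}$ was known for any $s\ge2$. Our first result gives such a bound and removes the hypothesis on $\alpha(G)$.

\begin{theorem}\label{thm:main}
For all $t\ge s\ge1$ there is $C$ such that every $n$-vertex graph $G$ with no induced $K_{s,t}$ satisfies
\[ h(G)\le \frac{Cn}{\alpha(G)^{1/s^2}}. \]
\end{theorem}

Thus $h(G)=O(n^{1-1/s^2})$ in the setting of Theorem~\ref{thm:CX}, and $h(G)=o(n)$ as soon as $\alpha(G)\to\infty$. The case that motivated~\cite{CX} is $C_4=K_{2,2}$, and there we can do better.

\begin{theorem}\label{thm:C4}
Every $n$-vertex graph $G$ with no induced $C_4$ and with $\alpha(G)\ge2$ satisfies
\[ h(G)\le \frac{100\,n\log\alpha(G)}{\sqrt{\alpha(G)}}. \]
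\end{theorem}

The next result shows that the exponent in Theorem~\ref{thm:C4} is optimal, and that the exponent in Theorem~\ref{thm:main} has to tend to zero with $s$.

\begin{theorem}\label{thm:lower}
For all $t\ge s\ge2$ there are arbitrarily large $n$-vertex graphs $G$ with no $K_{s,t}$ subgraph such that $\alpha(G)=\Omega(n)$ and $h(G)\ge n^{1-1/s-1/t-o(1)}$. If $t>(s-1)!$, one can have $h(G)\ge n^{1-1/s-o(1)}$.
\end{theorem}

Every closed neighborhood is a hitting set, so by the K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{KST} a graph with no $K_{s,t}$ \emph{subgraph} has $h(G)=O(n^{1-1/s})$. In view of Theorems~\ref{thm:C4} and~\ref{thm:lower}, one would expect the optimal form of Theorem~\ref{thm:CX} to be $h(G)\le n^{1-1/s+o(1)}$. This turns out to be false.

\begin{theorem}\label{thm:false}
For every $s\ge2$ there are $t$ and $\varepsilon>0$, and arbitrarily large $n$-vertex graphs $G$ with no induced $K_{s,t}$, such that $\alpha(G)=\Omega(n)$ and $h(G)\ge n^{1-1/s+\varepsilon}$.
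\end{theorem}

In particular, the optimal exponent for $K_{2,t}$ depends on $t$. We do not determine it for any $t\ge s\ge2$ other than $s=t=2$. The proofs of the two upper bounds are elementary. The two lower bounds rely on a lemma from the preprint~\cite{Xu}, stated below as Lemma~\ref{lem:Xu}.

For a vertex set $Y$, we write $N(Y)$ for the set of vertices with a neighbor in $Y$, and $N[Y]=N(Y)\cup Y$. Logarithms are natural unless a base is shown.

\section{Proof of Theorem~\ref{thm:main}}
We start with the exchange argument used in~\cite{CHRX,CX}. It holds in every graph.

\begin{lemma}\label{lem:exchange}
If $H$ is an independent set and $|H|+|T|<h(G)$, then $N(H)\setminus T$ contains an independent set of size $|H|$.
\end{lemma}
\begin{proof}
Some maximum independent set $J$ avoids $H\cup T$. The set $(J\setminus N(H))\cup H$ is independent, so $|J\cap N(H)|\ge|H|$.
\end{proof}

From now on $G$ has no induced $K_{s,t}$. The key point is that every large independent set contains a vertex whose neighborhood has bounded independence number, apart from a small exceptional set. Counting independent $s$-sets in neighborhoods is a standard approach to induced Tur\'an problems~\cite{LTTZ}, and a related packing lemma appears in~\cite[Theorem~1.5]{HS}.

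\begin{lemma}\label{lem:local}
There is $L=L(s,t)$ such that for every nonempty independent set $S$ there are $w\in S$ and $T\subseteq V(G)$ with
\[ |T|\le L(s+t)\,n|S|^{-1/s}\qquad\text{and}\qquad\alpha(G[N(w)\setminus T])<L. \]
\end{lemma}
\begin{proof}
Two disjoint independent sets of size $L$ span no copy of $K_{s,t}$, since any copy would be induced. By~\cite{KST} we can fix $L$ so that they always span fewer than $L^2/s^2$ edges. Then any $s$ disjoint independent $L$-sets have an independent transversal, because a random transversal spans less than one edge on average.

An independent $s$-set has fewer than $t$ common neighbors in $S$. Hence for some $w\in S$, the set $N(w)$ contains at most $t\binom ns/|S|$ independent $s$-sets. Take a maximal family of disjoint independent $L$-sets in $N(w)$. Let $\mu$ be their number and $T$ their union. Then $\alpha(G[N(w)\setminus T])<L$ and $\binom\mu s\le t\binom ns/|S|$. The latter gives $\mu\le s+tn|S|^{-1/s}\le(s+t)n|S|^{-1/s}$.
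\end{proof}

Write $h:=h(G)$ and $\rho:=n/h\ge1$, and put
\[ q_1=\dots=q_{s-1}:=\big\lceil(2sL(s+t)\rho)^s\big\rceil+sL,\qquad q_s:=sL. \]
We have $\prod_{i=1}^s(8\rho q_i)=O(\rho^{(s-1)(s+1)+1})=O(\rho^{s^2})$. So it is enough to prove that $\alpha(G)<t\prod_{i=1}^s(8\rho q_i)$. Suppose otherwise. Then $n\ge8\rho q_i$, that is, $q_i\le h/8$ for every $i$.

\begin{claim}\label{claim:grow}
For each $0\le j\le s$ there are distinct, pairwise non-adjacent vertices $w_1,\dots,w_j$ whose common neighborhood contains an independent set $X_j$ with $|X_j|\ge t\prod_{i>j}(8\rho q_i)$. Moreover, for each $i\le\min\{j,s-1\}$ there is a set $T_i$ with $|T_i|\le\frac h{2s}$ and $\alpha(G[N(w_i)\setminus T_i])<L$.
\end{claim}
\begin{poc}
For $j=0$, let $X_0$ be a maximum independent set. Now let $j\ge1$ and $X:=X_{j-1}$, so that $|X|\ge q_j$. Call a vertex \emph{light} if it has fewer than $|X|/(8\rho q_j)$ neighbors in $X$. On average, a vertex of $X$ has at most $n/(8\rho q_j)=h/(8q_j)$ light neighbors. So there is $H\subseteq X$ of size $q_j$ whose set $T'$ of light neighbors has size at most $h/8$.

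Let $T:=T'\cup T_1\cup\dots\cup T_{j-1}$. Then $|H|+|T|\le3h/4$, and Lemma~\ref{lem:exchange} gives an independent set $S\subseteq N(H)\setminus T$ of size $q_j$. No vertex of $S$ is light. For $i<j$, the set $S$ avoids $T_i$, so it has at most $L$ vertices in $N[w_i]$. Hence $S':=S\setminus\bigcup_{i<j}N[w_i]$ has at least $q_j-(s-1)L\ge1$ vertices.

If $j=s$, let $w_j$ be any vertex of $S'$. If $j<s$, then $|S'|\ge(2sL(s+t)\rho)^s$, and Lemma~\ref{lem:local} applied to $S'$ provides $w_j$ and $T_j$. In both cases $X_j:=X\cap N(w_j)$ is large enough, because $w_j$ is not light.
\end{poc}

For $j=s$, Claim~\ref{claim:grow} yields an induced $K_{s,t}$. This contradiction proves Theorem~\ref{thm:main}.

\section{Proof of Theorem~\ref{thm:C4}}
We use Farber's quadratic bound on the number of maximal cliques, and include a short proof.

\begin{lemma}[\cite{Farber}]\label{lem:Farber}
A graph with $r\ge1$ vertices and no induced $C_4$ has at most $r^2$ maximal cliques.
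\end{lemma}
\begin{proof}
We may assume that the graph is not complete. Let $M=\{u_1,u_2,\dots\}$ be a maximal clique, and let $i\ge1$ be minimal such that no vertex outside $M$ is adjacent to all of $u_1,\dots,u_i$. Some $x\notin M$ is adjacent to $u_1,\dots,u_{i-1}$, and hence not to $u_i$. The set $\{u_i\}\cup(N(u_i)\cap N(x))$ is a clique containing $u_1,\dots,u_i$, so $M$ is the only maximal clique containing it. Thus the pair $(u_i,x)$ determines $M$.
\end{proof}

Let $I$ be a maximum independent set of $G$, and put $a:=|I|$ and $\mu:=\lceil h(G)/2\rceil-1$. The theorem is trivial unless $a\ge9$ and $\mu\ge1$. Let $r:=\lfloor\sqrt a/3\rfloor\ge\sqrt a/6$. Sample $2r$ vertices of $G$ uniformly and independently, and let $R$ be the set of sampled vertices. Call a pair of distinct vertices $u,v\in I$ \emph{close} if $(N(u)\cup N(v))\cap R$ is a clique.

\begin{claim}
For every outcome $R$ there is a close pair.
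\end{claim}
\begin{poc}
Two non-adjacent vertices have at most one common neighbor in $I$. So $N(v)\cap R$ is a clique for all but at most $\binom{|R|}2$ vertices $v\in I$. Since $\binom{|R|}2+|R|^2\le6r^2<a$, Lemma~\ref{lem:Farber} shows that two of these cliques lie in the same maximal clique of $G[R]$.
\end{poc}

\begin{claim}
A fixed pair $u,v$ is close with probability at most $2e^{-r\mu/(4n)}$.
\end{claim}
\begin{poc}
Applying Lemma~\ref{lem:exchange} repeatedly with $H=\{u,v\}$, we find $\mu$ disjoint non-edges in $N(u)\cup N(v)$. Let $Y$ be their union. As in~\cite{GHS}, any two of them are linked by a further non-edge, since they do not induce a $C_4$. So the complement of $G[Y]$ has $2\mu$ vertices and degree sum at least $\mu^2$. It follows that at least $\mu/4$ of its vertices have degree at least $\mu/4$.

The first $r$ samples miss all these vertices with probability at most $e^{-r\mu/(4n)}$. If they include such a vertex, then the last $r$ samples miss its non-neighbors in $Y$ with probability at most $e^{-r\mu/(4n)}$.
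\end{poc}

The two claims give $1\le a^2e^{-r\mu/(4n)}$. Hence $\mu\le48n\log a/\sqrt a$, and Theorem~\ref{thm:C4} follows from $h(G)\le2\mu+2$.

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}
Call a graph $H$ \emph{$d$-rigid} if every independent set $A$ of $H$ satisfies
\[ |V(H)\setminus N[A]|\le d\,(\alpha(H)-|A|). \]
Taking $A=\emptyset$ shows that $\alpha(H)\ge|V(H)|/d$.

\begin{lemma}[{\cite[Lemma~3.1]{Xu}}]\label{lem:Xu}
For some constant $d>1$ there are $d$-rigid graphs $H$ of arbitrarily large order $b$ with the following property. Deleting each vertex independently with probability $1/d$ decreases $\alpha(H)$ with probability at most $\exp(-b\,2^{-(\log_2\log_2b)^2})$.
\end{lemma}

A minimum hitting set is deleted entirely with probability $d^{-h(H)}$, so these graphs satisfy $h(H)\ge b^{1-o(1)}$. We shall blow them up and keep only a sparse set of edges. Say that a graph $\Gamma$ \emph{$\eta$-expands from $V$ into $P\subseteq V$} if
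\[ |N_\Gamma[Y]\cap P|\ge\min\{|Y|/\eta,\ (1-\eta)|P|\}\qquad\text{for all }Y\subseteq V. \]
The next lemma uses rigidity in the same spirit as~\cite[Claim~3.3]{Xu}.

\begin{lemma}\label{lem:lift}
Let $H$ be $d$-rigid and $\eta\le\frac1{2d}$. Let $V$ be partitioned into \emph{fibers} $P_u$, $u\in V(H)$, each of size $f$, and let $\Gamma$ $\eta$-expand from $V$ into every fiber. Suppose that $J\subseteq V$ contains no edge of $\Gamma$ between fibers that are adjacent in $H$. Put
\[ A:=\{u:|J\cap P_u|>\eta f\},\qquad \Delta:=f\alpha(H)-\sum_{u\in A}|J\cap P_u|. \]
Then $A$ is independent in $H$, so $\Delta\ge0$, and $|J|\le f\alpha(H)-\Delta/2$.
\end{lemma}
\begin{proof}
For $u\in A$, let $Y_u$ be the part of $J$ in the fibers adjacent to $u$. Then $N_\Gamma[Y_u]\cap P_u\subseteq P_u\setminus J$, which has fewer than $(1-\eta)f$ elements. Expansion gives $|Y_u|\le\eta|P_u\setminus J|\le\eta f$, so $A$ is independent. The number of elements of $J$ outside the fibers of $A$ is at most
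\[ \sum_{u\in A}|Y_u|+\eta f\,|V(H)\setminus N[A]|\le\eta\sum_{u\in A}|P_u\setminus J|+\eta df(\alpha(H)-|A|)\le\frac\Delta2.\qedhere \]
\end{proof}

\begin{lemma}\label{lem:random}
Let $P\subseteq V$, $|V|\le b^{O(1)}$ and $\eta=1/\log b$. If $p|P|\ge\log^4b$, then the binomial random graph on $V$ with edge probability $p$ $\eta$-expands from $V$ into $P$ with probability $1-b^{-\omega(1)}$.
\end{lemma}
\begin{proof}
Suppose that expansion fails for a set $Y$ of size $y\ge1$, and let $U:=N[Y]\cap P$. Then $|U|<y/\eta$, and $Y$ has no edge to the set $P\setminus U$, which is disjoint from $Y$ and has more than $\eta|P|$ elements. There are $e^{O(y\log^2b)}$ choices of $(Y,U)$, and each has probability at most $e^{-y\log^3b}$. Now sum over $y$.
\end{proof}

Take $H$ from Lemma~\ref{lem:Xu}, and suppose that $\Gamma$ is a graph on $n=bf$ vertices with no $K_{s,t}$ subgraph that expands as in Lemma~\ref{lem:lift}. Let $G$ consist of the edges of $\Gamma$ between fibers adjacent in $H$. By Lemma~\ref{lem:lift}, the fibers of any maximum independent set of $H$ form a maximum independent set of $G$. Hence $\alpha(G)\ge n/d$ and $h(G)\ge h(H)\ge b^{1-o(1)}$. It remains to find $\Gamma$.

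For the first bound we may assume that $\theta:=1/s+1/t<1$. Let $f:=\lceil(b^\theta\log^5b)^{1/(1-\theta)}\rceil$, so that $b=n^{1-\theta-o(1)}$. Let $\Gamma$ be random with edge probability $p:=\log^4b/f$. The expected number of copies of $K_{s,t}$ is at most $(n^\theta p)^{st}=o(1)$, and Lemma~\ref{lem:random} gives the expansion.

Now let $t>(s-1)!$, and choose a prime $q$ with $q^{s-1}=\Theta(b\log^2b)$. There is a regular graph $\Gamma_0$, possibly with loops, that has no $K_{s,t}$ subgraph, has $n_0=(1+o(1))q^s$ vertices and degree $(1+o(1))q^{s-1}$, and whose nontrivial eigenvalues are at most $q^{(s-1)/2}$ in absolute value. For $s=2$ this is the polarity graph of a projective plane, and for $s\ge3$ it is the projective norm graph~\cite{ARS,Szabo}. Applying the Cauchy--Schwarz inequality to the degrees into a set $Y$ gives the usual spectral bound
\[ |N(Y)|\ge n_0\,\frac{|Y|}{|Y|+2q}. \]

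Let $\eta:=\frac1{2d}$ and $f:=\lfloor n_0/b\rfloor=\Theta(q\log^2b)$. Choose $b$ disjoint fibers of size $f$ in $V(\Gamma_0)$ uniformly at random, and let $\Gamma$ be the loopless graph induced on their union. For $1\le|Y|\le y_0:=\lceil4q/\eta\rceil$, the hypergeometric variable $|N(Y)\cap P_u|$ has mean $\Omega(|Y|\log^2b)$. When $|Y|=y_0$, its mean is at least $(1-\eta/2)f$. By Chernoff's inequality and a union bound, with high probability all these variables are at least $1-\eta/2$ times their means. This gives expansion for $|Y|\le y_0$, and for larger $Y$ by monotonicity. Since $b=n^{1-1/s-o(1)}$, Theorem~\ref{thm:lower} follows.

\section{Proof of Theorem~\ref{thm:false}}
We first describe the idea. Most of each maximum independent set lies in \emph{blocks}, which are sparse graphs as in Section~\ref{sec:lower}. A small deleted set can ruin only a few blocks. A \emph{controller} forces every maximum independent set to give up the same number of blocks, but leaves their choice free.

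To avoid $K_{s,t}$, a vertex of a block can be wired to only a small part of the controller, so a few vertices escape control. We neutralize these with a dense graph $W$, and a \emph{register} forces the appropriate vertices of $W$ to be used. Encoding a computation by cliques of local assignments goes back to~\cite{FGLSS}. Its use, together with an assignment tester, to switch off damaged parts of a graph is taken from~\cite{Xu}.

\subsection{Two tools}
The graph $W$ is modelled on the plane-versus-plane test of Raz and Safra~\cite{RS}. Fix $D$, put $\kappa:=\binom{D+2}2$, and let $q$ be a large prime. Let $\mathcal P_i$ be the space of symmetric polynomials over $\F_q$ in $i$ variables, of degree at most $D$ in each variable. Thus $|\mathcal P_2|=q^\kappa$ and $|\mathcal P_3|=q^{\kappa(D+3)/3}$.

The vertex set of $W$ is the union of the cliques $W_l:=\{l\}\times\mathcal P_2$ for $l\in\F_q$. For $l\ne l'$, join $(l,Q)$ to $(l',Q')$ if $Q(l',X)=Q'(l,X)$ as polynomials in $X$. Every $\pi\in\mathcal P_3$ gives a clique
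\[ K_\pi:=\{(l,\pi(l,\cdot,\cdot)):l\in\F_q\}. \]

\begin{lemma}\label{lem:W}
The graph $W$ has the following properties.
\begin{enumerate}[(1)]
\item The common neighbors of two non-adjacent vertices lie in at most $D+2$ cliques $W_l$.
\item If $\pi$ is uniform in $\mathcal P_3$, then the vertex of $K_\pi$ in $W_l$ is uniform in $W_l$.
\item If $\pi_1,\dots,\pi_\sigma$ are distinct, $\sigma=o(\sqrt q)$ and $|T|\le q/2$, then there are distinct, pairwise non-adjacent vertices $w_i\in K_{\pi_i}\setminus T$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), let $(l'',Q'')$ be a common neighbor of non-adjacent vertices $(l,Q)$ and $(l',Q')$, with $l''\notin\{l,l'\}$. By symmetry of the polynomials, $Q(l',l'')=Q''(l,l')=Q'(l,l'')$. So $l''$ is a root of the nonzero polynomial $Q(l',X)-Q'(l,X)$.

For (2), expanding in powers of $X-l$ in each variable shows that the linear map $\pi\mapsto\pi(l,\cdot,\cdot)$ is onto $\mathcal P_2$.

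For (3), choose $l_1,\dots,l_\sigma$ uniformly and independently among the at least $q/2$ values $l$ with $W_l\cap T=\emptyset$. Let $w_i$ be the vertex of $K_{\pi_i}$ in $W_{l_i}$. If $w_i$ and $w_j$ are equal or adjacent, then $(l_i-l_j)(\pi_i-\pi_j)(l_i,l_j,X)$ is the zero polynomial. By the Schwartz--Zippel lemma this has probability $O(1/q)$, and a union bound finishes the proof.
\end{proof}

The second tool is Dinur's assignment tester.

\begin{lemma}[{\cite{Dinur}, see also \cite[Lemma~2.2]{Xu}}]\label{lem:PCP}
For every satisfiable Boolean circuit of size $N$ there is a system of $N^{O(1)}$ two-variable constraints, on the input bits and on auxiliary variables over a fixed alphabet, with the following properties. Every accepted input extends to an assignment satisfying all constraints. Every assignment whose input has relative Hamming distance $\delta$ from the accepted inputs violates an $\Omega(\delta)$ fraction of the constraints.
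\end{lemma}

\subsection{The construction}
Let $c_0\ge1$ be an absolute integer constant, specified when we define the register. Fix $D\ge9s$ with $\kappa\ge2c_0+2$, and put $m:=s\kappa+1$. Take $H$ of order $b\to\infty$ from Lemma~\ref{lem:Xu}, and put $\eta:=1/\log b$. Implicit constants may depend on $s$.

We use lexicographic products, which satisfy $\alpha(F[H])=\alpha(F)\alpha(H)$. They also satisfy $h(F[H])\ge h(F)h(H)$, since a smaller set contains $h(H)$ vertices from fewer than $h(F)$ copies of $H$. If $F$ is $d'$-rigid, then $F[H]$ is $dd'$-rigid. Indeed, an independent set with nonempty parts $I_j$, $j\in A$, leaves at most
\[ d\sum_{j\in A}(\alpha(H)-|I_j|)+d'(\alpha(F)-|A|)\cdot d\alpha(H) \]
vertices undominated. So for fixed $i$, the $i$th lexicographic \emph{power} of $H$ has order $b^i$, is $O(1)$-rigid, and has no hitting set of size less than $b^{i-1}$.

\paragraph{The table.}
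Put
\[ g:=b^{20s^2},\qquad g_0:=b^{7-20s}g,\qquad r:=b^{-7s-1}g,\qquad \ell:=20s^2+1. \]
There will be $g$ blocks. Name them by distinct strings of $\ell$ digits in base $b$, and reserve a further string as a blank. A \emph{table} has $r$ cells, each holding one string. As in cuckoo hashing~\cite{PR}, assign three independent random cells to each block. Since
\[ \sum_{i=1}^{g_0}\binom gi\binom ri\Big(\frac ir\Big)^{3i}\le\sum_{i\ge1}\Big(\frac{e^2gg_0}{r^2}\Big)^i=o(1), \]
Hall's theorem lets us fix the assignment so that any $g_0$ blocks can be placed in distinct cells assigned to them. A table \emph{lists} a block if one of the three cells of that block holds its name. Thus every set of $g_0$ blocks is exactly the set listed by some table.

Write the digits in binary, and apply Lemma~\ref{lem:PCP} to a circuit of size $g^{O(1)}$ that accepts the tables listing at least $g_0$ blocks. The $r\ell$ digits of the table and the constraints are called \emph{items}. Their number $M$ satisfies $r\le M\le b^{O(1)}$. A \emph{value} of an item is an assignment to its variables that encodes a digit or satisfies the constraint, respectively. Each item has at most $b$ values. Two values \emph{clash} if they disagree on a variable.

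\paragraph{Parameters.}
Let $k\ge(b^9M)^s$ be a power of $b$ with fixed exponent. Choose a prime $q$ with $k^{3m}\le q\le2k^{3m}$, and put
\[ \rho:=bk^{3m\kappa}=\Theta(bq^\kappa),\qquad n:=\rho^s,\qquad h_0:=\frac{bn}\rho,\qquad\sigma:=3sk^m. \]
Note that $g,M,b^{9s}\le k$ and $\kappa>100$. As $n=b^{O(1)}$ and $h_0=bn^{1-1/s}$, it suffices to construct an induced $K_{s,t}$-free graph $G$ with $O(n)$ vertices, $\alpha(G)=\Omega(n)$ and $h(G)\ge h_0$. Outside $W$, the vertices of $G$ will be partitioned into cliques called \emph{slots}. We describe the slots first.

\paragraph{Blocks and controller.}
Each block has $n/g$ slots. They are split into fibers of size $f_B:=b^4(n/g)^{1/s}=b^{4-20s}\rho$, indexed by the vertices of the power $H_B$ of $H$ of order $n/(gf_B)$.

The controller has $n_C:=b^{-7s}n=brn/g$ slots. They are split into fibers of size $f_C:=b^4n_C^{1/s}=\rho/b^3$, indexed by the vertices of the power $H_C$ of order $n_C/f_C$. Write $H_C=F[H']$, where $F$ is the power of order $k$. We call the vertices of $F$ \emph{sites}, so each fiber of the controller lies in one site.

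Distribute the slots of every controller fiber among the items, in the same way in all fibers. Let the digits share a third or more of the slots equally, and let the constraints do the same. Assign any remaining slots arbitrarily. If item $y$ gets $f_y$ slots per fiber, then $f_y\ge f_C/(3M)$. By the choice of parameters,
\begin{equation}\label{eq:sizes}
f_y\ge b^4(bn/k)^{1/s},\qquad f_y\ge q^2,\qquad \alpha(H')f_y\ge b^2f_C.
\end{equation}

\paragraph{Wiring.}
For each $i\in\F_q$, let $Z_i$ consist of $\lceil\log^2b\rceil$ independent random sites. With high probability, every site lies in $O(q\log^2b/k)$ of these sets. Moreover, every set of at least $\alpha(F)/2=\Omega(k)$ sites is disjoint from at most $k$ of them, except with probability $2^k(qe^{-\Omega(\log^2b)})^k=o(1)$. Fix such sets $Z_i$.

Identify the $n$ block slots with distinct vectors $v\in\F_q^m$, so that each coordinate takes each value $O(n/q)$ times. For instance, take them from $\lceil n/q\rceil$ translates of the line spanned by $(1,\dots,1)$. For a site $j$, let $B_j$ be the set of block slots $v$ with $j\in Z_{v_1}\cup\dots\cup Z_{v_m}$. Then $|B_j|=O(n\log^2b/k)$.

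Given a set $A$ of at least $\alpha(F)/2$ sites, enlarge $\{i:Z_i\cap A=\emptyset\}$ to a set $U\subseteq\F_q$ of size $k$ by adding the smallest missing elements. Put $E(A):=U^m$. Then $|E(A)|=k^m$, and
\begin{equation}\label{eq:escape}
\text{every block slot outside }\textstyle\bigcup_{j\in A}B_j\text{ belongs to }E(A).
\end{equation}

\begin{claim}\label{claim:phi}
There is an injection $\varphi:\F_q^m\times[3s]\to\mathcal P_3$, computable by a circuit of size $\log^{O(1)}b$, such that the cliques $K(v,i):=K_{\varphi(v,i)}$ satisfy the following.
\begin{enumerate}[(1)]
\item For any $w_1,\dots,w_{3s}\in W$, at most one $v$ has $w_i\in K(v,i)$ for all $i$.
\item If $w\in W$ and $V$ is a block or a set $B_j$, then at most $\frac12b^2|V|^{1-1/s}$ pairs $(v,i)\in V\times[3s]$ have $w\in K(v,i)$.
\end{enumerate}
\end{claim}
\begin{poc}
Identify $\mathcal P_3$ with a finite field, embed the domain of $\varphi$ in it, and let $\varphi$ be a random polynomial of degree less than a large constant $R$. Its values are uniform and $R$-wise independent. Since $|\mathcal P_3|\ge q^{3m}$, it is injective with high probability. By Lemma~\ref{lem:W}(2), property (1) fails with probability at most $q^{2m}q^{3s}q^{-3s\kappa}=o(1)$.

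The count in (2) has mean $3s|V|q^{-\kappa}=O(b|V|^{1-1/s})$, because $|V|\le n$. By Markov's inequality for the $R$th factorial moment, it exceeds the stated bound with probability $O(b^{-R})$. There are only $b^{O(1)}$ pairs $(w,V)$, so a large $R$ suffices.
\end{poc}

\paragraph{The register.}
Consider a circuit whose input describes a set $A$ of sites and a set $S\subseteq V(W)$. There is one bit for each site. For each $l\in\F_q$ there is also a word of $O(\log b)$ bits, which names the vertex of $S$ in $W_l$ or is blank. The circuit accepts if $|A|=\alpha(F)$, $|S|=\sigma$, and $S$ is a system of distinct representatives for the $\sigma$ cliques $K(v,i)$ with $(v,i)\in E(A)\times[3s]$.

Computing $E(A)$, evaluating $\varphi$ and testing for a perfect matching can be done with at most $q^{c_0}$ gates of fan-in at most two, where $c_0$ is an absolute constant. We count input bits as gates. A \emph{value} of a gate is a consistent assignment to its input and output wires, where the final gate must accept. A gate has at most four values, and clashes are defined as before. The register has $f_R:=q^{c_0+1}$ slots for each gate. Its total number of slots $n_R$ satisfies $n_R\le q^{2c_0+1}\le\rho/b$ and $f_R\ge b^4n_R^{1/s}$.

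\paragraph{A sparse graph on the slots.}
For a site $j$, let $V_j$ consist of $B_j$, the controller slots in site $j$, and the register slots of the input bit for $j$. Then $|V_j|\le bn/k$. The \emph{zones} are the sets $V_j$, the individual blocks, the controller and the register. Every zone has between $q^2$ and $n$ slots, and every slot lies in $O(\log^2b)$ zones.

Let $\Gamma$ be the union of independent random graphs, one on each zone $V$, with edge probability $b^{-3}|V|^{-1/s}$. By Lemma~\ref{lem:random} and~\eqref{eq:sizes}, with high probability $\Gamma$ $\eta$-expands
\begin{itemize}
\item from each block, and from the controller, into each of its fibers;
\item from $V_j$ into the slots of any one item in any one fiber of site $j$;
\item from the register into the slots of any one gate.
\end{itemize}
Also, except with probability at most $n^{2f_C}e^{-bf_C}=o(1)$,
\begin{equation}\label{eq:joined}
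\text{any two disjoint sets of $f_C$ controller slots are joined by an edge of $\Gamma$.}
\end{equation}

\paragraph{The graph $G$.}
A block slot has $3s\ell^3$ vertices. Each of them chooses an index $i\in[3s]$ and \emph{points to} one digit in each of the three cells of its block. A controller slot has $b^{7s-1}$ vertices for each value of its item. A register slot has $h_0$ vertices for each value of its gate. Two vertices \emph{conflict} in the following cases.
\begin{enumerate}[(a)]
\item They lie in adjacent fibers of one block, or in adjacent fibers of the controller.
\item Both lie in the controller, or both lie in the register, and their values clash.
\item One lies in a block and points to a digit $y$. The other lies in a controller slot of item $y$, and its value is the corresponding digit of the name of that block.
\item One lies in site $j$ of the controller. The other lies in a register slot of the input bit for $j$, and its value says that $j\notin A$.
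\end{enumerate}
Make every slot a clique. Join two vertices in different slots if they conflict and their slots are adjacent in $\Gamma$.

Next add $W$. Join a vertex with index $i$ in the block slot $v$ to all of $K(v,i)$. For each $l$ and each bit of the $l$th input word, \emph{mark} $8q$ of the register slots of that bit. Join each vertex of a marked slot to the vertices of $W_l$ whose names disagree with its value in that bit. Finally, replace each vertex of $W$ by a clique of $\lceil2h_0/q\rceil$ copies.

Each of the four parts of $G$ has $O(n)$ vertices.

\subsection{Verification}
\begin{claim}\label{claim:free}
If $t$ is a large enough constant, then with high probability $G$ has no induced $K_{s,t}$.
\end{claim}
\begin{poc}
Fix $s$ slots. The expected number of other slots adjacent to all of them in $\Gamma$ is at most
\[ \sum_{U_1,\dots,U_s}|U_1\cap\dots\cap U_s|\prod_{i=1}^sb^{-3}|U_i|^{-1/s}\le b^{-3s+o(1)}, \]
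where $U_i$ runs over the zones containing the $i$th slot.

Next fix $s-1$ slots and $w\in W$. By Claim~\ref{claim:phi}(2), at most $b^2|V|^{1-1/s}$ slots of any zone $V$ contain a neighbor of $w$. Here we use that only $O(q\log b)$ register slots do so, and that $|V|\ge q^2$. Apply this to the smallest zone in each term of the analogous sum. The expected number of other slots that contain a neighbor of $w$ and are adjacent to all $s-1$ slots is then at most $b^{2-3(s-1)+o(1)}\le b^{-1/2}$.

Both counts are sums of independent indicators, so each reaches $t-s-1$ with probability at most $b^{-(t-s-1)/2}$. There are $b^{O(1)}$ such counts. So for large $t$, with high probability all of them are less than $t-s-1$.

Suppose now that $X$ and $Y$ are the sides of an induced $K_{s,t}$, with $|X|=s$ and $t>D+2$. Every vertex outside $W$ has a clique as its neighborhood in $W$. If $|X\cap W|\ge2$, this forces $Y\subseteq W$, contrary to Lemma~\ref{lem:W}(1). So $|X\cap W|\le1$. Then $X\not\subseteq W$, and hence $|Y\cap W|\le1$. Each of $X$ and $Y$ has at most one vertex per slot, so $Y$ meets at least $t-s-1$ slots that $X$ misses. This contradicts the bounds above.
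\end{poc}

Fix $\Gamma$ with all the stated properties, and put
\[ \alpha_B:=f_B\alpha(H_B),\qquad\alpha_C:=f_C\alpha(H_C),\qquad\alpha^*:=(g-g_0)\alpha_B+\alpha_C+n_R+\sigma. \]
By rigidity, $\alpha_C=\Omega(n_C)$ and $\alpha^*=\Omega(n)$.

\begin{claim}\label{claim:complete}
Every set $T$ with $|T|<h_0$ misses some independent set of size $\alpha^*$.
\end{claim}
\begin{poc}
Fewer than $h_0/b^{7s-1}=n_C/(bf_C)\le h(H_C)$ controller slots lose all copies of some value. Choose a maximum independent set of $H_C$ whose fibers avoid these slots. Let $A$ be the set of $\alpha(F)$ sites that it uses.

At most $q/2$ vertices of $W$ lose all their copies. By Lemma~\ref{lem:W}(3), there is an independent set $S\subseteq W$ avoiding them such that the register circuit accepts $(A,S)$. Take a surviving copy of each vertex of $S$. In every register slot, take a surviving vertex with the value given by this computation.

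Call a block slot $v$ \emph{damaged} if it meets $T$, or if $S$ meets $K(v,i)$ for every $i$. By Claim~\ref{claim:phi}(1), at most $h_0+\sigma^{3s}\le2h_0$ slots are damaged. Since $h(H_B)\ge n/(bgf_B)$, at most $2b^{6-20s}g\le g_0$ blocks have $h(H_B)$ or more damaged slots. Choose a table listing exactly $g_0$ blocks, including all of these, and extend it to an assignment satisfying all constraints. In every slot of the chosen controller fibers, take a surviving vertex with the corresponding value.

In each unlisted block, choose a maximum independent set of $H_B$ whose fibers contain no damaged slot. In each slot $v$ of these fibers, take a vertex whose index $i$ satisfies $K(v,i)\cap S=\emptyset$ and which points to three digits where the table differs from the name of the block. We have taken $\alpha^*$ vertices outside $T$, and no two of them are adjacent.
\end{poc}

\begin{claim}\label{claim:sound}
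Every independent set $J$ of $G$ has $|J|\le\alpha^*$.
\end{claim}
\begin{poc}
A slot is \emph{empty} if it misses $J$. A nonempty slot of the controller or the register \emph{carries} the value of its unique vertex in $J$.

We use the following observation twice. Let $P$ be a set of slots of one item or gate, such that $\Gamma$ expands from a zone $V$ into $P$. Suppose that more than $\eta|P|$ slots of $P$ carry the value $\psi$. Let $Y$ be the set of slots in $V$ whose vertex in $J$ conflicts with $\psi$ by rule (b) or (c). No slot of $N_\Gamma[Y]\cap P$ carries $\psi$. So this set has at least $|Y|/\eta$ elements, and each of them is empty or lies in $Y$. Therefore
\begin{equation}\label{eq:charge}
|Y|\le2\eta\cdot\#\{\text{empty slots of }P\}.
\end{equation}

\emph{The controller.}
By Lemma~\ref{lem:lift}, each block contains at most $\alpha_B$ vertices of $J$. Call a controller fiber \emph{strong} if more than $\eta f_C$ of its slots are nonempty. For an item $y$, put
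\[ \Delta_y:=\alpha(H_C)f_y-\#\{\text{nonempty slots of $y$ in strong fibers}\},\qquad\Delta:=\sum_y\Delta_y. \]
By Lemma~\ref{lem:lift}, the strong fibers form an independent set of $H_C$, and the controller contains at most $\alpha_C-\Delta/2$ vertices of $J$. In particular $\Delta_y\ge0$, and the strong fibers have at most $\Delta$ empty slots. Let $A^*$ be the set of sites containing a strong fiber. Then $|A^*|\le\alpha(F)$, and each site has at most $\alpha(H')$ strong fibers.

Call $y$ \emph{decided} if $\Delta_y\le\alpha(H_C)f_y/10$. In that case let $\psi_y$ be the value carried by the most slots of $y$. By~\eqref{eq:sizes}, at least $f_C$ slots carry it. So by~\eqref{eq:joined}, no two of the values $\psi_y$ clash, and fewer than $f_C$ slots of $y$ carry another value.

Write $\sum_{y\text{ undecided}}f_y=\theta f_C$, so that $\theta\le10\Delta/\alpha_C$. At most a $3\theta$ fraction of the digits, and of the constraints, are undecided. Extend the values $\psi_y$ to a full assignment and apply Lemma~\ref{lem:PCP}. We find an accepted table such that all but $O(\theta r\log b)$ cells have all their digits decided and agree with it. Call a block \emph{off} if one of its three cells has all digits decided and spells its name. At least $g_0-O(\theta r\log b)$ blocks are off. Since $r\alpha_B\le rn/g=n_C/b$, the other blocks contain at most $(g-g_0)\alpha_B+O(\Delta\log b/b)$ vertices of $J$.

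\emph{The blocks that are off.}
For a decided item $y$, let $A_y\subseteq A^*$ be the set of sites having a strong fiber in which at least half of the slots of $y$ carry $\psi_y$. Put $u_y:=\alpha(H')f_y$. Counting the slots of strong fibers that carry $\psi_y$ gives
\[ \alpha(F)u_y-\Delta_y-f_C\le|A_y|u_y+(\alpha(F)-|A_y|)\frac{u_y}2, \]
and so $\alpha(F)-|A_y|\le2(\Delta_y+f_C)/u_y$. By~\eqref{eq:sizes},
\begin{equation}\label{eq:armed}
|A_y|\ge\alpha(F)/2,\qquad\text{and if }\Delta\le f_C\text{ then }A_y=A^*\text{ and }|A^*|=\alpha(F).
\end{equation}

Every vertex in a block that is off conflicts with $\psi_y$ for some decided digit $y$. Fix one such $y$ for each vertex of $J$ in these blocks. Apply~\eqref{eq:charge} with $V=V_j$, for each decided digit $y$ and each $j\in A_y$. The sets $P$ used are disjoint and lie in strong fibers. So at most $2\eta\Delta$ of these vertices have their slot in $\bigcup_{j\in A_y}B_j$.

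Let $J_0$ consist of the other vertices of $J$ in blocks that are off. By~\eqref{eq:escape}, each of them has its slot in some $E(A_y)$, so $|J_0|\le Mk^m\le q$. Let $\Delta_R$ be the number of empty register slots. Adding up our estimates, for large $b$ we get
\begin{equation}\label{eq:total}
|J|\le\alpha^*-\sigma-\Delta/3-\Delta_R+|J_0|+|J\cap W|.
\end{equation}
Since $|J_0|+|J\cap W|\le2q$, we may assume that $\Delta,\Delta_R<6q$. Then every item is decided. By~\eqref{eq:armed}, we have $|A^*|=\alpha(F)$, and all slots of $J_0$ lie in $E(A^*)$.

\emph{The register.}
Each gate has a value carried by at least $f_R/5>q$ of its slots. By~\eqref{eq:charge}, at most $q$ register slots carry a value clashing with it. Hence these values form an accepting computation on some input $(A,S)$, and all but fewer than $7q$ slots of each gate carry the value from this computation.

Suppose that $j\in A^*\setminus A$. At least $f_R/5$ slots in $V_j$ then say that $j\notin A$. By expansion and~\eqref{eq:sizes}, they have at least $6q$ neighbors in $\Gamma$ within a strong fiber of site $j$. All these neighbors are empty by rule (d), contradicting $\Delta<6q$. So $A^*\subseteq A$, and comparing sizes gives $A^*=A$.

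Suppose that $J$ contains a copy of some $w\in W_l\setminus S$. The name of $w$ differs from the $l$th input word in some bit. Then none of the $8q$ marked slots of this bit carries the value from the computation, which is again a contradiction. So $J\cap W$ consists of copies of distinct vertices of $S$.

Finally, a vertex of $J_0$ in slot $v$ with index $i$ is adjacent to all copies of the representative of $K(v,i)$ in $S$. These representatives are distinct, so $|J_0|+|J\cap W|\le|S|=\sigma$. The claim now follows from~\eqref{eq:total}.
\end{poc}

Claims~\ref{claim:complete} and~\ref{claim:sound} give $\alpha(G)=\alpha^*=\Omega(n)$ and $h(G)\ge h_0$. Together with Claim~\ref{claim:free}, this proves Theorem~\ref{thm:false}.

\section{Some remarks}
\subsection{More on the bounds}
Large cliques cannot be avoided in Theorem~\ref{thm:false}. Apply Lemma~\ref{lem:local} to a maximum independent set, and bound $|N(w)\setminus T|$ by Ramsey's theorem. Since $N[w]$ is a hitting set, every induced $K_{s,t}$-free graph with clique number $\omega$ satisfies
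\[ h(G)=O\big(n/\alpha(G)^{1/s}+\omega^L\big). \]
So for $t>(s-1)!$, the exponent $1-1/s$ is the correct one among graphs with $\alpha(G)=\Omega(n)$ and $\omega\le n^{o(1)}$.

Replacing every vertex by a clique of size $m$ creates no induced $C_4$, preserves $\alpha(G)$, and multiplies both $n$ and $h(G)$ by $m$. Applied to the graphs of Theorem~\ref{thm:lower}, this shows that Theorem~\ref{thm:C4} remains sharp up to a factor $\alpha(G)^{o(1)}$ when $n$ is much larger than $\alpha(G)$.

\subsection{Other classes, and the remaining gap}
Our upper bounds also improve the estimate $O(n/\log n)$ of~\cite{CHRX} for two classes of graphs with $\alpha(G)=\Omega(n)$. Even-hole-free graphs have no induced $C_4$, so they satisfy $h(G)=O(\sqrt n\log n)$. A disk meets at most five pairwise disjoint disks of at least its own radius. Hence disk graphs have no induced $K_{6,6}$, and Theorem~\ref{thm:main} gives a power saving for them too.

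Let $\beta(s,t)$ be the infimum of those $\beta$ for which $o(n)$ can be replaced by $O(n^\beta)$ in Theorem~\ref{thm:CX}. We have shown that $\beta(2,2)=1/2$, and that
\[ 1-\frac1s-\frac1t\le\beta(s,t)\le1-\frac1{s^2} \]
for all $t\ge s\ge2$. Moreover $\beta(s,t)>1-1/s$ when $t$ is large in terms of $s$. The excess that we obtain over $1-1/s$ is very small, so the following remains open.

\begin{question}
Is there an absolute constant $c>0$ such that $\beta(s,t)\le1-c/s$ for all $t\ge s\ge2$?
\end{question}

\end{document}
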